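\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}

\title{An explicit $*$-universal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The word problem of a recursively presented group is a computably enumerable equivalence relation (ceer). Andrews and Ho proved, by a finite injury argument, that there is a group whose word problem is not a universal ceer, although the word problem of its free product with any nontrivial group is universal. They call such groups $*$-universal.

We give a short, self-contained proof of this theorem with no priority argument. Our group is abelian of exponent $6$ and is given by an explicit presentation. The coding into free products rests on one identity between an element of order $2$ and an element of order $3$. The same group yields a two-generator example, and a priority-free proof that the index set of $*$-universal groups is $d$-$\Sigma^0_3$-complete.
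\end{abstract}

\maketitle

\section{Introduction}

Dehn's word problem \cite{De11} asks for an algorithm deciding whether two words represent the same element of a group. Novikov \cite{No55} and Boone \cite{Bo59} showed that there need not be one, even for a finitely presented group, and by work of Clapham \cite{Cl64} and others every c.e.\ Turing degree occurs. A finer measure of complexity comes from viewing the word problem as an equivalence relation. Given a recursive presentation of $G$, let $W_G$ be the relation of equality in $G$ on words in the generators. Once words are coded by numbers, $W_G$ is a c.e.\ equivalence relation, or \emph{ceer}.

\begin{defn}
A \emph{reduction} of an equivalence relation $E$ to an equivalence relation $R$ is a computable function $f$ such that $n \mathrel{E} n'$ if and only if $f(n)\mathrel{R} f(n')$. We write $E\leq R$ if there is one. A ceer is \emph{universal} if every ceer reduces to it.
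\end{defn}

The disjoint union of an effective list of all ceers is universal. Passing from $G$ to $G*\Z/2\Z$ never changes the Turing degree of the word problem, but Andrews and Ho discovered that it can create universality.

\begin{defn}[Andrews--Ho \cite{AH}]
A recursively presented group $G$ is \emph{$*$-universal} if $W_G$ is not universal, but $W_{G*H}$ is universal for every nontrivial recursively presented group $H$.
\end{defn}

Their main theorem \cite[Theorem 4.4]{AH} is that $*$-universal groups exist. It shows that the usual proofs of Higman's embedding theorem \cite{Hi61}, which pass through free products, do not preserve non-universality. Their proof first reduces to the case $H=\Z/2\Z$. It then builds an abelian group by finite injury, coding a universal ceer into $G*\Z/2\Z$ while diagonalizing against each possible reduction to $W_G$. Reconciling these tasks requires a case analysis on the words the reductions produce, and a count of the generators that survive.

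In Section \ref{sec:main}, we prove the theorem by writing down a presentation. Nothing in it responds to a potential reduction. The group is non-universal because computable invariants determine its elements up to a subgroup of order $6$. The universal ceer is coded by a recursively defined sequence of words, and the same formula works for every $H$. The only outside result we use is the normal form theorem for free products. Section \ref{sec:cons}, which is not needed for the main theorem, gives a finitely generated example and a shorter proof of the index set theorem \cite[Theorem 6.1]{AH}.

Several ingredients have precedents. As in \cite{AH}, we use words $v_j$ that later relations can collapse onto an earlier $v_i$. This is also the pattern of the classical proofs that precomplete and uniformly finitely precomplete ceers are universal; see the survey \cite{ABS17}. Relations that set a generator equal to one of two fixed elements, according to a pair of disjoint c.e.\ sets, appear in Miller \cite{Mi81}. Nies and Sorbi \cite[Lemma 3.1]{NS18} spread the resulting inseparability over a normal closure. Simulating Boolean operations by group words goes back to Maurer and Rhodes \cite{MR65} and Barrington \cite{Ba89}. Our contribution is the observation that a free product supplies the necessary switch, Lemma \ref{lem:switch}, even when its factor is abelian and plainly non-universal.

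\subsubsection*{Remark on conventions:}
We give presentations by c.e.\ sets of relators. The usual padding makes such a set computable without changing the word problem. We write $u^w=w^{-1}uw$, and $\phi_e$ is the $e$-th partial computable function. The normal form theorem \cite[Theorem IV.1.2]{LS} says that a nonempty product of nonidentity elements, taken alternately from $G$ and $H$, is not the identity of $G*H$.

\section{A $*$-universal group of exponent $6$}\label{sec:main}

\subsection{Preliminary on computable invariants}

To prove non-universality, we use a standard precomplete ceer (see \cite{Er71,ABS17}). Let $X$ be the equivalence relation on $\omega$ generated by the pairs $(n,\phi_n(n))$ for which $\phi_n(n)$ converges. A function is \emph{$X$-invariant} if it is constant on each $X$-class.

\begin{lem}\label{lem:X}
The ceer $X$ has infinitely many classes, and every computable $X$-invariant function is constant.
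\end{lem}

\begin{proof}
Starting from $n$, iterate the map $k\mapsto\phi_k(k)$. The iteration either continues forever or stops at some $k$ with $\phi_k(k)$ undefined. This outcome is $X$-invariant, so the infinitely many such $k$ are pairwise inequivalent.

Suppose $F$ is computable and $F(p)\neq F(q)$. Choose $e$ so that $\phi_e(n)=q$ if $F(n)=F(p)$, and $\phi_e(n)=p$ otherwise. Then $F(\phi_e(e))\neq F(e)$, so $F$ is not $X$-invariant.
\end{proof}

\subsection{The group}

\begin{thm}\label{thm:main}
There is a $*$-universal group. It can be taken to be abelian of exponent $6$.
\end{thm}

\begin{proof}
The idea is to have a generator $z_{ij}$ for each $i<j$ that serves as a switch. It is on if it equals $1$, off if it equals a fixed element $g$, and it may remain unset forever. In a free product, we will find words $v_j$ such that, once the switches $z_{ij}$ are set, $v_j$ is the product of those $v_i$ for which $z_{ij}$ is on.

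Fix a universal ceer $U$ and an enumeration of it. Call $j$ a \emph{root} if it is the least element of its $U$-class. If $j$ is not a root, let $\pi(j)$ be the first $i<j$ for which we see $i\mathrel{U}j$. Then $\pi$ is partial computable, and iterating it leads from any number to the root of its class.

Let $G$ have generators $g$ and $z_{ij}$ for $i<j<\omega$. The relations say that the generators commute and have trivial sixth powers, and that whenever $\pi(j)$ is defined and $i<j$,
\begin{equation}\label{eq:rel}
z_{ij}=\begin{cases}1&\text{if } i=\pi(j),\\ g&\text{if } i\neq\pi(j).\end{cases}
\end{equation}
This set of relations is c.e. Each relation in \eqref{eq:rel} just eliminates one generator. So $G$ is a free $\Z/6\Z$-module, with basis consisting of $g$ and those $z_{ij}$ for which $j$ is a root.

\subsubsection*{Verification}
We begin with non-universality.

\begin{lem}\label{lem:coset}
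Let $(w_n)$ be a computable sequence of words such that $n\mathrel{X}n'$ implies $w_n=_Gw_{n'}$. Then all the $w_n$ lie in one coset of $\langle g\rangle$. In particular, $X\not\leq W_G$, so $W_G$ is not universal.
\end{lem}

\begin{proof}
Fix a basis element $z_{ij}$. The $z_{ij}$-coordinate of $w_n$ is the exponent sum of $z_{ij}$ in $w_n$, modulo $6$. This is a computable $X$-invariant function of $n$, so it is constant by Lemma \ref{lem:X}. Thus the $w_n$ can differ only in their $g$-coordinates. They represent at most six elements, whereas $X$ has infinitely many classes.
\end{proof}

Now let $H$ be any nontrivial group, and fix $h\neq 1$ in $H$. In $G*H$, the element $a=g^3$ has order $2$ and $b=(g^2)^h$ has order $3$. Put
\[
m=a\,a^b=g^3\,h^{-1}\,g^{-2}\,h\,g^3\,h^{-1}\,g^2\,h .
\]
By the normal form theorem, $m\neq1$. Define the word
\[
S(z,t)=(t^{-1})^{x}\;t^{y}\;t^{y^2},\qquad\text{where } x=z^3 \text{ and } y=(z^2)^h .
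\]

\begin{lem}\label{lem:switch}
We have $S(z,1)=1$, $S(1,m)=m$, and $S(g,m)=1$.
\end{lem}

\begin{proof}
The first two equations are immediate. For the third, $x=a$ and $y=b$. As $m$ is a product of the two involutions $a$ and $a^b$, we have $(m^{-1})^a=m$. Using $b^3=1$, we get
\[
S(g,m)=m\,m^b\,m^{b^2}=(a\,a^b)(a^b\,a^{b^2})(a^{b^2}a)=1. \qedhere
\]
\end{proof}

Define words $V_j(t)$, in a variable $t$ and the generators of $G*H$, by
\[
V_0(t)=t,\qquad V_j(t)=\prod_{i<j}V_i\bigl(S(z_{ij},t)\bigr)\quad(j>0),
\]
where products are taken in order of increasing $i$. By induction, $V_j(1)=1$ for all $j$. Let $v_j=V_j(m)$. This is a computable sequence of words, and $v_0=m$.

\begin{lem}\label{lem:select}
Let $\theta$ be an endomorphism of $G*H$ fixing $g$ and $h$. Let $j>0$, and suppose that $\theta(z_{ij})\in\{1,g\}$ for all $i<j$. Then
\[
\theta(v_j)=\prod_{i<j,\ \theta(z_{ij})=1}\theta(v_i).
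\]
\end{lem}

\begin{proof}
Note that $\theta$ fixes $m$. By Lemma \ref{lem:switch}, $\theta(S(z_{ij},m))=S(\theta(z_{ij}),m)$ equals $\theta(m)$ if $\theta(z_{ij})=1$, and equals $\theta(1)$ if $\theta(z_{ij})=g$. Since $V_i$ is a word, $\theta(V_i(t))$ depends only on $\theta(t)$. So $\theta$ sends the $i$-th factor of $v_j$ to $\theta(V_i(m))=\theta(v_i)$ in the first case, and to $\theta(V_i(1))=1$ in the second.
\end{proof}

\begin{lem}
For all $j$ and $j'$, we have $j\mathrel{U}j'$ if and only if $v_j=v_{j'}$ in $G*H$.
\end{lem}

\begin{proof}
If $j$ is not a root, then \eqref{eq:rel} and Lemma \ref{lem:select}, with $\theta$ the identity, give $v_j=v_{\pi(j)}$. Hence $v_j=v_r$, where $r$ is the root of the class of $j$. It remains to show that $v_r\neq v_{r'}$ for roots $r<r'$.

Let $\theta$ be the endomorphism of $G*H$ that fixes $H$ pointwise, sends the basis element $z_{0r}$ to $1$ (if $r>0$), and sends every other basis element of $G$ to $g$. Lemma \ref{lem:select} gives $\theta(v_{r'})=1$. On the other hand, $\theta(v_r)=\theta(v_0)=m$, trivially if $r=0$ and by Lemma \ref{lem:select} if $r>0$. Since $m\neq1$, we have $v_r\neq v_{r'}$.
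\end{proof}

So $U\leq W_{G*H}$ for every nontrivial $H$. Together with Lemma \ref{lem:coset}, this shows that $G$ is $*$-universal.
\end{proof}

\section{Finite generation and the index set}\label{sec:cons}

We keep the notation $G$, $U$, $\pi$ from above. Say that a recursively presented group $K$ is \emph{$X$-trivial} if every computable sequence of words $(w_n)$ such that $n\mathrel{X}n'$ implies $w_n=_Kw_{n'}$ is constant in $K$. The word problem of an $X$-trivial group is not universal.

\begin{lem}\label{lem:triv}
The group $G$ is $X$-trivial, as is every group with solvable word problem.
\end{lem}

\begin{proof}
If the word problem is solvable, apply Lemma \ref{lem:X} to the function sending $n$ to the least word equal to $w_n$. In $G$, the $w_n$ represent finitely many elements by Lemma \ref{lem:coset}. Fix one word for each. By enumerating $W_G$ we can compute which of these words equals $w_n$, and Lemma \ref{lem:X} applies again.
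\end{proof}

\subsection{A finitely generated example}

Both $G$ and the group in \cite{AH} are infinitely generated. To get two generators, we place $G$ in the center of a quotient of a group of P.~Hall.

\begin{thm}[Hall \cite{Ha54}]
Write $c_i=c^{s^i}$ for $i\in\Z$, and let
\[
P=\bigl\langle s,c \bigm| [[c_i,c_j],c_k]=1,\ [c_i,c_j]=[c_{i+1},c_{j+1}]\quad (i,j,k\in\Z)\bigr\rangle .
\]
The elements $d_r=[c_0,c_r]$, $r\geq1$, form a basis of a free abelian central subgroup $Z$ of $P$, and $P/Z\cong\Z\wr\Z$.
\end{thm}

\begin{cory}
There is a two-generator solvable $*$-universal group.
\end{cory}

\begin{proof}
Map $Z$ onto $G$ by sending $d_1,d_2,\dots$ to a computable list of the generators of $G$, and let $N$ be the kernel. Then $\widehat G=P/N$ is recursively presented and solvable. It contains $G=Z/N$ by an embedding that is computable on words, so $U\leq W_{G*H}\leq W_{\widehat G*H}$ for every nontrivial $H$.

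Suppose $n\mapsto w_n$ reduces $X$ to $W_{\widehat G}$. The group $\widehat G/G\cong\Z\wr\Z$ has solvable word problem, so Lemma \ref{lem:triv} puts every $w_0^{-1}w_n$ in $G$. Searching for a word in the $d_r$ equal to $w_0^{-1}w_n$ then gives a reduction of $X$ to $W_G$, contrary to Lemma \ref{lem:coset}.
\end{proof}

\subsection{The index set}

Finally, we recover \cite[Theorem 6.1]{AH}. Like the original proof, ours forms a direct sum and studies its projections. Using $X$ removes the need for lowness requirements.

\begin{thm}[Andrews--Ho]
The set of recursive presentations of $*$-universal groups is $d$-$\Sigma^0_3$-complete.
\end{thm}

\begin{proof}
For the upper bound, we first check that $W_{K*\Z/2\Z}\leq W_{K*H}$ whenever $1\neq h\in H$, as in \cite[Corollary 4.3]{AH}. Let $\alpha$ generate $\Z/2\Z$. The index two subgroup $K*K^\alpha$ of $K*\Z/2\Z$ has a natural isomorphism $\iota$ onto $K*K^h\leq K*H$. Extend it to the other coset by $\iota(w\alpha)=\iota(w)h$. The extension is computable on words, and it is injective because the images of the two cosets project to $1$ and to $h$ in $H$. So $K$ is $*$-universal exactly when $W_{K*\Z/2\Z}$ is universal and $W_K$ is not. Universality is a $\Sigma^0_3$ property, so this condition is $d$-$\Sigma^0_3$.

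For hardness, let $A$ and $B$ be $\Sigma^0_3$ sets. Given $p$, we can effectively find c.e.\ sets $A_k$ and $B_k$ such that $p\in A$ if and only if some $A_k$ is infinite, and $p\in B$ if and only if some $B_k$ is infinite. Let $L$ be the abelian group of exponent $2$ with generators $u_j$ and relations $u_j=u_{\pi(j)}$. The $u_r$ with $r$ a root form a basis, so $j\mapsto u_j$ reduces $U$ to $W_L$.

Define $G_k$ like $G$, but impose only the first $|A_k|$ of the relations \eqref{eq:rel}. Define $L_k$ like $L$, but impose only the first $|B_k|$ of the relations $u_j=u_{\pi(j)}$. Thus $G_k=G$ if $A_k$ is infinite, and otherwise $G_k$ has solvable word problem; similarly for $L_k$. We claim that $K=\bigoplus_k(G_k\oplus L_k)$ is $*$-universal if and only if $p\in A$ and $p\notin B$.

If $p\in B$, then $L$ is a summand of $K$, so $W_K$ is universal.

If $p\in A$ and $p\notin B$, then every $G_k$ and $L_k$ is $X$-trivial by Lemma \ref{lem:triv}. Projecting to the summands shows that $K$ is $X$-trivial. As $G$ is a summand, $K$ is $*$-universal.

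If $p\notin A$ and $p\notin B$, then each $K_n=\bigoplus_{k\leq n}(G_k\oplus L_k)$ has solvable word problem, and hence so does $K_n*\Z/2\Z$. Any two distinct elements of $K*\Z/2\Z$ remain distinct under the projection to some $K_n*\Z/2\Z$. By Lemma \ref{lem:triv}, $K*\Z/2\Z$ is $X$-trivial, so $K$ is not $*$-universal.
\end{proof}

\end{document}
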